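\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\CC{\mathbb{C}}
\def\GG{\mathcal{G}}
\def\tr{\operatorname{tr}}
\def\GL{\operatorname{GL}}
\begin{document}
\title[Harmonic metrics on open Riemann surfaces]{Harmonic metrics for
generically semisimple Higgs bundles on open Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every generically semisimple Higgs bundle on a non-compact
Riemann surface has a harmonic metric. Conversely, every other Higgs bundle
can be altered on a discrete set so that it has none. This answers an
existence question of Li and Mochizuki for all generically semisimple Higgs
bundles, and in particular for all those with reduced spectral curve.
\end{abstract}
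\maketitle

\section{Introduction and results} \label{intro}
Let $X$ be a connected Riemann surface. A {\em Higgs bundle} on $X$ is a pair
$(E,\theta)$, where $E$ is a holomorphic vector bundle and $\theta$ is a
holomorphic $1$-form with values in $\operatorname{End}E$. A Hermitian metric
$h$ on $E$ is called {\em harmonic} if it satisfies Hitchin's equation
\[F_h+[\theta,\theta^{\dagger}]=0,\]
where $F_h$ is the curvature of the Chern connection and $\theta^\dagger$ is
the adjoint of $\theta$ with respect to~$h$. For compact $X$, theorems of
Hitchin~\cite{Hit87} and Simpson~\cite{Sim88} say that such a metric exists if
and only if $(E,\theta)$ is polystable of degree zero. This was extended to
meromorphic Higgs fields on compact surfaces; see~\cite{Sim90,Biq04}. On an
arbitrary non-compact surface there is no degree, and existence has been
proved for Higgs fields of special form. Wan~\cite{Wan92} and Wan and
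Au~\cite{Wan94} treated the rank two bundles arising from quadratic
differentials in the disk and the plane. Li and Mochizuki treated cyclic Higgs
bundles~\cite{LM1} and the Hitchin section over hyperbolic
surfaces~\cite{LM3}, and Dai and Li~\cite{Dai24} studied generically regular
nilpotent Higgs fields.

We call $(E,\theta)$ {\em generically semisimple} if $\theta$ is
diagonalizable outside a discrete set, and {\em generically regular
semisimple} if its eigenvalues are distinct outside a discrete set. (Discrete
sets are understood to have no limit point in~$X$.) The result closest to ours
is due to Li and Mochizuki~\cite{LM2}. They showed that a generically regular
semisimple Higgs bundle has a harmonic metric, provided that $E$ carries a
non-degenerate holomorphic symmetric pairing for which $\theta$ is
self-adjoint. We show that on a non-compact surface neither the pairing nor the
regularity is needed.
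\begin{thm} \label{thm1}
Every generically semisimple Higgs bundle on a non-compact Riemann surface has
a harmonic metric.
\end{thm}
Nothing is assumed about the topology or the conformal type of the surface,
the growth of $\theta$, or the singularities of the spectral curve. A pairing
as above need not exist, even locally. For example, let
\[f(z):=\begin{pmatrix}0&1&1\\0&\sin z&0\\0&0&-\sin z\end{pmatrix}\]
and $\theta:=f\,dz$ on $\CC$. At a zero of $\sin z$ the three eigenlines of
$f$ have a common limit, while those of its transpose have three different
limits. Thus $f$ is not holomorphically similar to its transpose, as it would
be if there were a pairing.

The question which Higgs bundles on a non-compact Riemann surface have a
harmonic metric was posed by Li and Mochizuki~\cite[\S1]{LM3}. Our second
result says that Theorem~\ref{thm1} is the best possible answer in terms of
the behavior of $\theta$ at generic points. By a {\em modification} of
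$(E,\theta)$ we mean the Higgs bundle given by a $\theta$-invariant locally
free subsheaf of $E$ which agrees with $E$ outside a discrete set.
\begin{thm} \label{thm2}
If a Higgs bundle on a non-compact Riemann surface is not generically
semisimple, then it has a modification which has no harmonic metric.
\end{thm}
Together the two theorems determine the spectral curves over which Hitchin's
equation is always solvable.
\begin{cor}
Let $X$ be a non-compact Riemann surface, let $q_k$ be a holomorphic
$k$-differential on $X$ for $1\leq k\leq r$, and put
$P:=\lambda^r+q_1\lambda^{r-1}+\dots+q_r$. Then all Higgs bundles with
characteristic polynomial $P$ have a harmonic metric if and only if the
discriminant of $P$ does not vanish identically.
\end{cor}
Some Higgs bundles that are not generically semisimple do have a harmonic
metric. We do not obtain a criterion for these, so that part of the question
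of Li and Mochizuki is not settled here.

As in~\cite{LM1,LM2}, we solve the Dirichlet problem on an exhaustion of~$X$.
After a change of frames the solutions converge, but the limit may belong to a
different Higgs bundle, which is more degenerate at the points where
eigenvalues meet. To prevent this we reglue the bundle at these points. The
gluing depends on finitely many parameters, and we choose them by Brouwer's
fixed point theorem.

The known results that we need are stated in \S\ref{lemmas}. The regluing is
carried out in \S\ref{construction}. In \S\ref{proof1} we pass to the limit and
obtain Theorem~\ref{thm1}, and in \S\ref{proof2} we prove Theorem~\ref{thm2}
and the corollary.

\section{Lemmas of Donaldson, Simpson and Guralnick} \label{lemmas}
From now on $X$ is non-compact and $E$ has rank~$r$. All holomorphic vector
bundles on $X$ are trivial~\cite[\S30]{For81}. In particular, we may fix a
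holomorphic $1$-form $\omega$ without zeros and write $\theta=f\omega$ with a
holomorphic endomorphism $f$ of~$E$.

In a local holomorphic frame a metric is given by $h(v,w)=w^*Hv$, and the
adjoint of $f$ is $f^\dagger=H^{-1}f^*H$. With a local coordinate $t$ and
$\kappa:=|\omega/dt|^2$ we put
\[L:=\frac{1}{\kappa}\,\partial_t\partial_{\bar t},\qquad
R(h):=\frac1\kappa\,\partial_{\bar t}\left(H^{-1}\partial_tH\right),\qquad
K(h):=R(h)-[f,f^\dagger].\]
These expressions do not depend on the coordinate, and $h$ is harmonic if and
only if $K(h)=0$. We denote by $|\cdot|_h$ the norm of vectors and the
Hilbert--Schmidt norm of endomorphisms, and by $\|\cdot\|$ the operator norm of
matrices. For a bundle isomorphism $u$ we put $h^u(v,w):=h(uv,uw)$. If $u$ is
an isomorphism of Higgs bundles and $h$ is harmonic, then so is~$h^u$.

By a {\em coordinate disk} we mean a set $B=\{|t|<1\}$, where $t$ maps a
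relatively compact open subset $2B$ of $X$ conformally onto $\{|t|<2\}$. A
{\em smooth domain} is a relatively compact domain in $X$ with smooth boundary.

The first lemma is due to Donaldson~\cite{Don92}; for the form given here
see~\cite[\S2]{LM1}.
\begin{lemma} \label{dirichlet}
Let $D$ be a smooth domain and let $(E,\theta)$ be a Higgs bundle in a
neighborhood of $\overline{D}$. Then every smooth metric on $E|_{\partial D}$
has a unique smooth extension to $\overline D$ which is harmonic in~$D$.
\end{lemma}
If $\theta=0$ and $D$ is the unit disk, this is the smooth case of the
factorization theorem of Wiener and Masani; see~\cite{Don92,Wie57}. It says
that a smooth positive definite matrix function $H$ on the unit circle can be
written as
\begin{equation} \label{factor}
H=g^*g,
\end{equation}
where $g$ is smooth and invertible on the closed disk and holomorphic in its
interior. The factor $g$ is unique up to multiplication from the left by a
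constant unitary matrix.

Given two metrics $h$ and $k$, we define the positive endomorphism $s$ by
$k(v,w)=h(sv,w)$ and put
\[\sigma(h,k):=\log\frac{\tr s+\tr s^{-1}}{2r}\geq 0.\]
Thus $\sigma(h,k)$ is bounded if and only if $C^{-1}h\leq k\leq Ch$ for some
$C$, and it tends to $0$ if and only if $s$ tends to the identity.
\begin{lemma} \label{simpson}
\cite[Lemma~3.1]{Sim88}
For any two smooth metrics $h$ and $k$ on a Higgs bundle we have
\[L\log\tr s\geq-|K(h)|_h-|K(k)|_k.\]
\end{lemma}
The same lower bound holds for $L\log\tr s^{-1}$. Since $\log(e^x+e^y)$ is
convex, with positive partial derivatives whose sum is $1$, it also holds for
$L\sigma(h,k)$. In particular, $\sigma(h,k)$ is subharmonic if $h$ and $k$ are
harmonic. Comparison with the solution of $L\phi=-1$ which vanishes on the
boundary of a smooth domain $D$ yields
\begin{equation} \label{max}
\max_{\overline D}\sigma(h,k)\leq\max_{\partial D}\sigma(h,k)
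+C_D\sup_D\left(|K(h)|_h+|K(k)|_k\right),
\end{equation}
where $C_D$ depends only on $D$ and $\omega$. Taking $\theta=0$ we see that
\eqref{max} remains true with $R$ in place of~$K$.

The next lemma is known as Simpson's main estimate; see
\cite[Lemma~2.7]{Sim92} and~\cite[Proposition~2.1]{Moc16}.
\begin{lemma} \label{main}
Let $U\subset X$ be open, let $Y\subset U$ be compact and let $P$ be a monic
polynomial whose coefficients are holomorphic in~$U$. Then there exists $C>0$
such that $|f|_h\leq C$ on $Y$ whenever $h$ is a harmonic metric of a Higgs
bundle $(E,f\omega)$ on $U$ for which $f$ has characteristic polynomial~$P$.
\end{lemma}
Since $R(h)=[f,f^\dagger]$, we then also have $|R(h)|_h\leq 2C^2$ on~$Y$.

Guralnick~\cite{Gur88} proved that two holomorphic matrices on a non-compact
Riemann surface are holomorphically similar if this is so near every point;
see also~\cite{Lei20}. Since vector bundles on $X$ are trivial, his theorem
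can be stated as follows.
\begin{lemma} \label{guralnick}
If two Higgs bundles on $X$ are isomorphic in a neighborhood of every point,
then they are isomorphic.
\end{lemma}
Finally we need a standard compactness result. We include a proof, since the
Higgs field will vary along the sequence.
\begin{lemma} \label{compact}
Let $B$ be a coordinate disk and let $H_j$ be harmonic metrics for
$(B\times\CC^r,f_j\omega)$. Suppose that $H_j$, $H_j^{-1}$ and $f_j$ are
uniformly bounded. Then a subsequence of $(H_j,f_j)$ converges locally
uniformly, with all derivatives, to a pair $(H,f)$ such that $H$ is a harmonic
metric for $(B\times\CC^r,f\omega)$.
\end{lemma}
\begin{proof}
We drop the index and put $A:=H^{-1}\partial_tH$ and
$S:=\kappa[f,H^{-1}f^*H]$. Then $S$ is bounded, $\partial_{\bar t}A=S$ and
\[\partial_{\bar t}\partial_tH=A^*HA+HS.\]
Taking the trace and integrating against a cut-off function we find that $A$
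is bounded in $L^2_{\rm loc}$. The Cauchy transform of $S$ is bounded in
$C^{1/2}$, and it differs from $A$ by a holomorphic matrix. Hence $A$ is
bounded in $C^{1/2}_{\rm loc}$. The equations $\partial_tH=HA$ and
$\partial_{\bar t}A=S$, together with Cauchy's estimates for $f$, now give
local bounds for all derivatives of $H$ by induction. The conclusion follows
from the Arzel\`a--Ascoli theorem.
\end{proof}

We conclude this section with some notation. Let $P$ be the characteristic
polynomial of $f$, and let $Q$ be the product of the distinct monic irreducible
factors of $P$ over the field of meromorphic functions on~$X$. The coefficients
of $Q$ are locally bounded and hence holomorphic. The zeros of the discriminant
of $Q$ form a discrete set~$Z$. Near a point of $X\setminus Z$ the distinct
eigenvalues $\lambda_i$ of $f$ are the roots of~$Q$. They are holomorphic and
have constant multiplicities. It follows that $(E,\theta)$ is generically
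semisimple if and only if $Q(f)\equiv0$. In this case the projections onto the
eigenspaces are given outside $Z$ by
\begin{equation} \label{proj}
\pi_i=\prod_{l\neq i}\frac{f-\lambda_l}{\lambda_i-\lambda_l}.
\end{equation}

\section{Construction of balanced metrics} \label{construction}
Let $(E,\theta)$ be generically semisimple. We identify $E$ with
$X\times\CC^r$ and denote the standard metric by~$e$. For each $a\in Z$ we
choose a coordinate disk $B_a$ centered at $a$, in such a way that the disks
$2B_a$ are pairwise disjoint.

We first work near one point $a\in Z$ and suppress the dependence on~$a$. Over
$0<|t|<2$ the roots of $Q$ fall into cycles, which we index by~$\alpha$. Thus
there are integers $m_\alpha$ with $1\leq m_\alpha\leq r$ and functions
$\lambda_\alpha$, holomorphic for $|\zeta|^{m_\alpha}<2$, such that the
distinct eigenvalues of $f(t)$ are the numbers $\lambda_\alpha(\zeta)$ with
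$\zeta^{m_\alpha}=t$. Let $r_\alpha$ be the multiplicity of
$\lambda_\alpha(\zeta)$. The kernel sheaf of
$f(\zeta^{m_\alpha})-\lambda_\alpha(\zeta)$ is a trivial vector bundle on the
$\zeta$-disk. So there is a holomorphic $r\times r_\alpha$ matrix
$V_\alpha(\zeta)$ whose columns form a basis of the eigenspace of
$\lambda_\alpha(\zeta)$ for $\zeta\neq0$.

For $t\neq 0$ the blocks $V_\alpha(\zeta)$ with $\zeta^{m_\alpha}=t$ together
form an invertible $r\times r$ matrix $V(t)$, defined up to the order of the
blocks. It is a holomorphic function of a root of~$t$. Hence there exists an
integer $\ell\geq1$ such that
\begin{equation} \label{ell}
\|V(t)\|\cdot\|V(t)^{-1}\|=O\left(|t|^{-\ell}\right)\quad\text{as }t\to0.
\end{equation}

Let $\GG$ be the group of all tuples $g=(g_\alpha)$ with the following
properties:
\begin{itemize}
\item[(i)] $g_\alpha$ is a smooth map from the closed unit disk to
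$\GL(r_\alpha,\CC)$ which is holomorphic in the interior;
\item[(ii)] $g_\alpha(0)$ is upper triangular with positive diagonal entries.
\end{itemize}
For $g\in\GG$ and $0<|t|\leq1$ we define an $r\times r$ matrix $\hat g(t)$ by
\[\hat g(t)V_\alpha(\zeta)=V_\alpha(\zeta)g_\alpha(\zeta)
\quad\text{whenever }\zeta^{m_\alpha}=t.\]
Then $\hat g$ is single-valued, invertible and holomorphic for $0<|t|<1$, and
it commutes with~$f$. The map $g\mapsto\hat g$ is a homomorphism. Since
$V^{-1}\hat gV$ is block diagonal with blocks $g_\alpha(\zeta)$, we deduce from
\eqref{ell} that
\begin{equation} \label{pole}
\|\hat g(t)^{\pm1}\|=O\left(|t|^{-\ell}\right)\quad\text{as }t\to0.
\end{equation}
It is important that $\ell$ does not depend on~$g$.

Put $n:=(\ell+1)r$. Let $J$ be the group of Taylor expansions modulo $\zeta^n$
of the elements of $\GG$, and let $j:\GG\to J$ be the natural homomorphism. If
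$j(g)=1$, then $g_\alpha(\zeta)=I+O(|t|^{\ell+1})$, and \eqref{ell} yields that
$\hat g(t)=I+O(|t|)$. Thus
\begin{equation} \label{extend}
\hat g\text{ is an automorphism of }(E,\theta)\text{ over all of }B_a
\text{ if }j(g)=1.
\end{equation}
Every $c\in J$ has a unique representative $\gamma(c)\in\GG$ of the form
\[\gamma(c)_\alpha(\zeta)=b_\alpha\exp p_\alpha(\zeta),\]
where $b_\alpha$ is a constant upper triangular matrix with positive diagonal
entries and $p_\alpha$ is a matrix polynomial of degree less than $n$ with
$p_\alpha(0)=0$. Both $b_\alpha$ and $p_\alpha$ depend continuously on $c$, and
we see that $J$ is homeomorphic to a Euclidean space. Since the
$\gamma(c)_\alpha$ are entire, the matrix
\[\psi(c):=\widehat{\gamma(c)}\]
is defined for $0<|t|<2$. It depends continuously on $c$, locally uniformly in
this punctured disk.

Now let $h$ be a smooth metric on $E$ over the circle $|t|=1$, with matrix~$H$.
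We apply \eqref{factor} to the restrictions of $h$ to the eigenspaces and use
the unitary constant to achieve~(ii). This gives a unique $g=g[h]\in\GG$ such
that
\begin{equation} \label{defg}
V_\alpha(\zeta)^*H(\zeta^{m_\alpha})V_\alpha(\zeta)
=g_\alpha(\zeta)^*g_\alpha(\zeta)\quad\text{for }|\zeta|=1.
\end{equation}
By uniqueness we have
\begin{equation} \label{equiv}
g[h^{\hat\gamma}]=g[h]\,\gamma\quad\text{for }\gamma\in\GG.
\end{equation}

\begin{lemma} \label{jet}
The map $h\mapsto j(g[h])$ is continuous with respect to uniform convergence on
the circle. For each $C>0$ it maps the set of metrics with $\sigma(e,h)\leq C$
into a compact subset of~$J$.
\end{lemma}
\begin{proof}
If $\sigma(e,h)\leq C$, then \eqref{defg} gives a bound for
$\|g_\alpha^{\pm1}\|$ on the unit circle, and hence in the unit disk. This
bounds the Taylor coefficients of $g_\alpha$ and keeps the diagonal entries of
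$g_\alpha(0)$ away from~$0$. The second claim follows.

Suppose that $h_\nu\to h$ uniformly and put
$u_\nu:=g[h_\nu]_\alpha\,g[h]_\alpha^{-1}$. Then $u_\nu^*u_\nu\to I$ uniformly
on the circle, so that $\|u_\nu^{\pm1}\|\leq1+o(1)$ in the disk. Any limit
function $u$ of $(u_\nu)$ is therefore holomorphic with unitary values, and
hence constant. Since $u(0)$ is upper triangular with positive diagonal, we
have $u=I$. Thus $u_\nu\to I$ locally uniformly, which gives the first claim.
\end{proof}

We say that a harmonic metric $h$ for $(E,\theta)$ on $2B_a$ is {\em balanced}
if $j(g[h])=1$. The point of this definition is that balanced metrics are
bounded up to automorphisms.
\begin{lemma} \label{balanced}
There exists $C_a>0$ with the following property. For every balanced harmonic
metric $h$ on $2B_a$ there is an automorphism $u$ of $(E,\theta)$ over $B_a$
such that $\sigma(e,h^u)\leq C_a$ in~$B_a$.
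\end{lemma}
\begin{proof}
All constants in this proof are independent of~$h$. Put $g:=g[h]$ and
$u:=\hat g^{-1}$. By \eqref{extend}, $u$ is an automorphism of $(E,\theta)$
over $B_a$. Thus $k:=h^u$ is harmonic in $B_a$ and smooth on $\overline{B_a}$.
As $u$ commutes with $f$, we have $|f|_k=|f|_h$. Lemma~\ref{main} now shows that
$|f|_k$ and $|R(k)|_k$ are bounded on $\overline{B_a}$.

On the circle $|t|=1$ the eigenvalues $\lambda_i$ are bounded away from each
other. So \eqref{proj} implies that the $|\pi_i|_k$ are bounded there, and hence
\[\frac1C\sum_i|\pi_iv|_k^2\leq|v|_k^2\leq r\sum_i|\pi_iv|_k^2\]
for some constant $C$ and all $v\in\CC^r$. By \eqref{equiv} we have $g[k]=1$.
This means that the columns of each block $V_\alpha(\zeta)$ are orthonormal
with respect to $k$ for $|\zeta|=1$. Thus
\[\sum_i|\pi_iv|_k^2=|V(t)^{-1}v|_e^2\quad\text{for }|t|=1.\]
It follows that $\sigma(e,k)$ is bounded on $\partial B_a$. Since $R(e)=0$, the
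conclusion follows from \eqref{max} with $R$ in place of~$K$.
\end{proof}

We now consider several points of $Z$ at once and indicate the point by a
subscript. Let $D$ be a smooth domain and let $Z_D$ be the finite set of all
$a\in Z$ with $2B_a\subset D$. Put
\[J_D:=\prod_{a\in Z_D}J_a.\]
For $c=(c_a)\in J_D$ we define a vector bundle $E_c$ as follows. Over
$X\setminus Z_D$ it is equal to~$E$. Its holomorphic sections near $a\in Z_D$
are those of the form $\psi_a(c_a)v$, with $v$ holomorphic at~$a$. Since
$\psi_a(c_a)$ commutes with $f$, the field $\theta$ extends holomorphically to
$E_c$, and
\[\psi_a(c_a):(E,\theta)|_{2B_a}\to(E_c,\theta)|_{2B_a}\]
is an isomorphism of Higgs bundles. For the neutral element of $J_D$ we have
$E_1=E$.

Let $h_c$ be the harmonic metric of $(E_c,\theta)$ on $\overline D$ which is
equal to $e$ on $\partial D$. It exists by Lemma~\ref{dirichlet}. Over
$\overline D\setminus Z_D$ we may regard $h_c$ as a metric on~$E$.
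\begin{lemma} \label{fixed}
There exists $c\in J_D$ such that $h_c^{\psi_a(c_a)}$ is balanced for every
$a\in Z_D$.
\end{lemma}
\begin{proof}
We may assume that $Z_D\neq\emptyset$. Define $\Phi:J_D\to J_D$ by
\[\Phi(c)_a:=j_a\left(g_a[h_c]\right)^{-1}.\]
By \eqref{equiv} we have
\[j_a\left(g_a\left[h_c^{\psi_a(c_a)}\right]\right)
=j_a\left(g_a[h_c]\right)c_a=\Phi(c)_a^{-1}c_a.\]
So we have to show that $\Phi$ has a fixed point. Since $J_D$ is homeomorphic
to a Euclidean space, this will follow from Brouwer's theorem once we know that
$\Phi$ is continuous and that its image is relatively compact.

We begin with the second property. The function $\sigma(h_1,h_c)$ is
subharmonic in $D\setminus Z_D$ and vanishes on $\partial D$. The metric
$h_c^{\psi_a(c_a)}$ is smooth at $a$, and thus \eqref{pole} yields that
\[\sigma(h_1,h_c)\leq2\ell_a\log\frac1{|t|}+O(1)\quad\text{as }t\to0.\]
Here the term $O(1)$ may depend on~$c$. Let $G_D$ be the Green function of
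$D$, normalized so that $G_D(\cdot,a)=\log(1/|t|)+O(1)$ near~$a$. The function
\[\sigma(h_1,h_c)-\sum_{a\in Z_D}2\ell_a\,G_D(\cdot,a)\]
is subharmonic and bounded above in $D\setminus Z_D$, and it vanishes on
$\partial D$. Hence it is non-positive. This gives a bound for $\sigma(e,h_c)$
on the circles $\partial B_a$ which does not depend on~$c$. By
Lemma~\ref{jet}, the image of $\Phi$ is relatively compact.

To prove continuity at a point $d\in J_D$, choose a smooth function
$\chi:X\to[0,1]$ which is equal to $1$ on the disks $|t|\leq\frac14$ and equal
to $0$ outside the disks $|t|<\frac12$ around the points of~$Z_D$. Over $2B_a$
the matrix $w:=\psi_a(d_a)\psi_a(c_a)^{-1}$ is an isomorphism from
$(E_c,\theta)$ onto $(E_d,\theta)$, so that $h_d^w$ is a harmonic metric of
$(E_c,\theta)$ there. Thus
\[k_c:=\chi\,h_d^w+(1-\chi)\,h_d\]
is a smooth metric on $E_c$ over $\overline D$. It is harmonic outside the
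annuli $\frac14\leq|t|\leq\frac12$. On these annuli $w$ tends to $I$ as
$c\to d$, with all derivatives, and hence $k_c$ tends to $h_d$ in the same
sense. It follows that $\sup_D|K(k_c)|_{k_c}\to0$. Since $k_c=e=h_c$ on
$\partial D$, we deduce from \eqref{max} that $\sigma(k_c,h_c)\to0$ uniformly.
But $k_c=h_d$ on the circles $\partial B_a$. So $h_c\to h_d$ uniformly on these
circles, and Lemma~\ref{jet} yields that $\Phi(c)\to\Phi(d)$.
\end{proof}

\begin{rem}
The bound for the image of $\Phi$ depends on $D$, and we have no control over
the fixed point as $D$ grows. This does no harm, since only the constants $C_a$
of Lemma~\ref{balanced} will be used, and these do not depend on~$D$.
\end{rem}

\section{Proof of Theorem 1: the limit is isomorphic to $(E,\theta)$}
\label{proof1}
Let $(D_\nu)$ be an exhaustion of $X$ by smooth domains. Applying
Lemma~\ref{fixed} to $D_\nu$ we obtain a Higgs bundle, which we now denote by
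$(E_\nu,\theta)$, and a harmonic metric $h_\nu$ for it on~$D_\nu$. The bundle
$E_\nu$ agrees with $E$ outside a finite set. Hence the endomorphism $f$ of
$E_\nu$ has characteristic polynomial $P$ and satisfies $Q(f)=0$.

Let $\mathcal B$ be a countable cover of $X$ by coordinate disks which includes
all the disks~$B_a$. For each $B\in\mathcal B$ and all $\nu$ with
$2B\subset D_\nu$ we shall choose a holomorphic frame
\[\tau_{B,\nu}:B\times\CC^r\to E_\nu|_B.\]
We denote the matrices of $h_\nu$ and $f$ in this frame by $H_{B,\nu}$ and
$f_{B,\nu}$. The frames will be such that
\begin{equation} \label{frames}
\|H_{B,\nu}^{\pm1}\|\leq C_B\quad\text{in }B,
\end{equation}
with $C_B$ independent of~$\nu$.

If $B=B_a$ with $a\in Z$, then by construction there is an isomorphism
$\psi:(E,\theta)\to(E_\nu,\theta)$ over $2B_a$ such that $h_\nu^\psi$ is
balanced. We take $u$ according to Lemma~\ref{balanced} and put
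$\tau_{B,\nu}:=\psi u$. Then \eqref{frames} holds. Moreover, since $\psi u$ is
an isomorphism of Higgs bundles, we have
\begin{equation} \label{same}
f_{B_a,\nu}=f.
\end{equation}

For any other $B\in\mathcal B$ we trivialize $E_\nu$ over $2B$ and write the
matrix of $h_\nu$ on $\partial B$ in the form \eqref{factor}. Then $k:=g^*g$ is
a metric on $\overline B$ which satisfies $R(k)=0$ and agrees with $h_\nu$ on
$\partial B$. By Lemma~\ref{main}, $|R(h_\nu)|_{h_\nu}$ is bounded on
$\overline B$ independently of~$\nu$. By \eqref{max}, so is $\sigma(k,h_\nu)$.
Thus \eqref{frames} holds for the frame $\tau_{B,\nu}:=g^{-1}$, which is
orthonormal with respect to~$k$.

Lemma~\ref{main} and \eqref{frames} show that the matrices $f_{B,\nu}$ are
bounded independently of~$\nu$. The transition matrices
$T=\tau_{B,\nu}^{-1}\tau_{B',\nu}$ satisfy $T^*H_{B,\nu}T=H_{B',\nu}$. Hence
they and their inverses are also bounded on $B\cap B'$. Using
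Lemma~\ref{compact}, Montel's theorem and a diagonal argument we may pass to a
subsequence along which all $H_{B,\nu}$, all $f_{B,\nu}$ and all transition
matrices converge locally uniformly. The cocycle relations and the
transformation rules for $H_{B,\nu}$ and $f_{B,\nu}$ are preserved in the
limit. So the limits define a Higgs bundle $(E_\infty,f_\infty\omega)$ on $X$
and a harmonic metric $h_\infty$ for it.

We claim that $(E_\infty,f_\infty\omega)$ and $(E,\theta)$ are isomorphic near
every point of~$X$. Near a point of $Z$ this follows from \eqref{same}. To
treat the other points, note that $f_\infty$ has characteristic polynomial $P$
and satisfies $Q(f_\infty)=0$. Near a point of $X\setminus Z$ the projections
\eqref{proj} therefore split both $E$ and $E_\infty$ into holomorphic
subbundles on which the endomorphism is multiplication by~$\lambda_i$. In both
cases the rank of this subbundle is the multiplicity of $\lambda_i$ as a root
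of~$P$. Choosing local frames of the subbundles we obtain the required
isomorphism.

By Lemma~\ref{guralnick} there is now an isomorphism
$u:(E,\theta)\to(E_\infty,f_\infty\omega)$ over all of~$X$. Then $h_\infty^u$ is
a harmonic metric for $(E,\theta)$, and Theorem~\ref{thm1} is proved.

\begin{rem}
The determinant of the metric can be prescribed. Indeed, let $h$ be harmonic
and let $\delta$ be a flat metric on $\det E$. Taking the trace in Hitchin's
equation we see that $\det h=e^\phi\delta$ with a harmonic function~$\phi$.
Thus $e^{-\phi/r}h$ is a harmonic metric with determinant~$\delta$.
\end{rem}

\section{Proof of Theorem 2: the nilpotent part can have too many zeros}
\label{proof2}
Suppose that $(E,\theta)$ is not generically semisimple. Then $N:=Q(f)$ is a
holomorphic endomorphism which commutes with $f$ and does not vanish
identically. Since $P$ divides $Q^r$, we have $N^r=0$. Choose $x_0\in X$ with
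$N(x_0)\neq0$, an exhaustion $(D_\nu)$ of $X$ by smooth domains with
$x_0\in D_1$ and $\overline{D_\nu}\subset D_{\nu+1}$, and points
$a_\nu\in D_\nu\setminus\overline{D_{\nu-1}}$ for $\nu\geq2$.

All modifications of $(E,\theta)$ have the same characteristic polynomial. So
Lemma~\ref{main} yields constants $M_\nu$ such that
\begin{equation} \label{Mnu}
\log|N|_h\leq M_\nu\quad\text{on }\overline{D_\nu}
\end{equation}
for every harmonic metric $h$ of every modification. We choose positive
integers $k_\nu$ with
\[k_\nu\,G_{D_\nu}(x_0,a_\nu)\geq M_\nu+\nu.\]
By the Weierstrass theorem for open Riemann surfaces~\cite[\S26]{For81} there
is a holomorphic function $\beta$ on $X$ which has a zero of order $k_\nu$ at
$a_\nu$ for each $\nu\geq 2$, and no other zeros.

Let $W_i$ be the kernel sheaf of $N^i$ for $0\leq i\leq r$. Then $W_0=0$,
$W_r=E$, $fW_i\subset W_i$ and $NW_i\subset W_{i-1}$ for $i\geq 1$. The sheaf
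\[E':=W_1+\beta W_2+\dots+\beta^{r-1}W_r\]
is coherent and torsion free, and hence locally free. It is invariant under $f$
and agrees with $E$ outside the zeros of~$\beta$. Thus $(E',\theta)$ is a
modification of $(E,\theta)$. Moreover, $NE'\subset\beta E'$. So $N$, considered
as an endomorphism of $E'$, vanishes to order at least $k_\nu$ at~$a_\nu$.

Suppose that $(E',\theta)$ has a harmonic metric~$h$. For $\rho>0$ the map
$u:=I+\rho N$ is an automorphism of $(E',\theta)$, so that $h^u$ is also
harmonic. Since $\tr N=0$, Lemma~\ref{simpson} applied to $h$ and $h^u$ says
that
\[\log|I+\rho N|_h^2=\log\left(r+\rho^2|N|_h^2\right)\]
is subharmonic. Subtracting $\log\rho^2$ and letting $\rho\to\infty$ we see
that $\log|N|_h$ is subharmonic. Hence
\[\log|N|_h+k_\nu\,G_{D_\nu}(\cdot,a_\nu)\]
is subharmonic and bounded above in $D_\nu\setminus\{a_\nu\}$. By \eqref{Mnu}
and the maximum principle it is at most~$M_\nu$. Evaluating at $x_0$ we obtain
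\[\log|N(x_0)|_h\leq M_\nu-k_\nu\,G_{D_\nu}(x_0,a_\nu)\leq-\nu\]
for all $\nu\geq2$. This is impossible, because $E'=E$ near $x_0$ and
$N(x_0)\neq0$. Theorem~\ref{thm2} follows.

To deduce the corollary, we divide $q_k$ by $\omega^k$ and regard $P$ as a
polynomial whose coefficients are holomorphic functions. If its discriminant
does not vanish identically, then every Higgs bundle with characteristic
polynomial $P$ is generically semisimple, and Theorem~\ref{thm1} applies.
Otherwise, let $f$ be the companion matrix of~$P$. At every point its minimal
polynomial is $P$, which has a multiple root. So $(X\times\CC^r,f\omega)$ is not
generically semisimple, and Theorem~\ref{thm2} gives a Higgs bundle with
characteristic polynomial $P$ which has no harmonic metric.

\begin{rem}
It is necessary to pass to a modification in Theorem~\ref{thm2}. For example,
in the unit disk the nilpotent Higgs field
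$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)dt$ has the harmonic
metric $\operatorname{diag}\left((1-|t|^2)^{-1},\,1-|t|^2\right)$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Biq04} O.\ Biquard and P.\ Boalch, Wild non-abelian Hodge theory on
curves, Compos.\ Math.\ 140 (2004), 179--204.

\bibitem{Dai24} S.\ Dai and Q.\ Li, Harmonic metrics of generically regular
nilpotent Higgs bundles over non-compact surfaces, preprint, 2024.

\bibitem{Don92} S.\ K.\ Donaldson, Boundary value problems for Yang--Mills
fields, J.\ Geom.\ Phys.\ 8 (1992), 89--122.

\bibitem{For81} O.\ Forster, Lectures on Riemann surfaces, Graduate Texts in
Mathematics 81, Springer, New York, 1981.

\bibitem{Gur88} R.\ M.\ Guralnick, Similarity of holomorphic matrices, Linear
Algebra Appl.\ 99 (1988), 85--96.

\bibitem{Hit87} N.\ J.\ Hitchin, The self-duality equations on a Riemann
surface, Proc.\ London Math.\ Soc.\ (3) 55 (1987), 59--126.

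\bibitem{Lei20} J.\ Leiterer, On the similarity of holomorphic matrices,
J.\ Geom.\ Anal.\ 30 (2020).

\bibitem{LM1} Q.\ Li and T.\ Mochizuki, Complete solutions of Toda equations
and cyclic Higgs bundles over non-compact surfaces, arXiv:2010.05401.

\bibitem{LM2} Q.\ Li and T.\ Mochizuki, Harmonic metrics of generically regular
semisimple Higgs bundles on noncompact Riemann surfaces, Tunis.\ J.\ Math.\ 5
(2023).

\bibitem{LM3} Q.\ Li and T.\ Mochizuki, Higgs bundles in the Hitchin section
over non-compact hyperbolic surfaces, Proc.\ London Math.\ Soc.\ (3) 129
(2024).

\bibitem{Moc16} T.\ Mochizuki, Asymptotic behaviour of certain families of
harmonic bundles on Riemann surfaces, J.\ Topol.\ 9 (2016), 1021--1073.

\bibitem{Sim88} C.\ T.\ Simpson, Constructing variations of Hodge structure
using Yang--Mills theory and applications to uniformization, J.\ Amer.\ Math.\
Soc.\ 1 (1988), 867--918.

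\bibitem{Sim90} C.\ T.\ Simpson, Harmonic bundles on noncompact curves,
J.\ Amer.\ Math.\ Soc.\ 3 (1990), 713--770.

\bibitem{Sim92} C.\ T.\ Simpson, Higgs bundles and local systems, Publ.\ Math.\
Inst.\ Hautes \'Etudes Sci.\ 75 (1992), 5--95.

\bibitem{Wan92} T.\ Y.-H.\ Wan, Constant mean curvature surface, harmonic maps,
and universal Teichm\"uller space, J.\ Differential Geom.\ 35 (1992), 643--657.

\bibitem{Wan94} T.\ Y.-H.\ Wan and T.\ K.-K.\ Au, Parabolic constant mean
curvature spacelike surfaces, Proc.\ Amer.\ Math.\ Soc.\ 120 (1994), 559--564.

\bibitem{Wie57} N.\ Wiener and P.\ Masani, The prediction theory of
multivariate stochastic processes, I, Acta Math.\ 98 (1957), 111--150.
\end{thebibliography}
\end{document}
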